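\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectra of Bounded Operator-Valued Potentials]{The Spectra of Schr\"odinger Operators with Bounded Matrix- and Operator-Valued Potentials}
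\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed sets which occur as spectra of Schr\"odinger operators $-d^2/dx^2+V$ on the line, where $V$ is bounded and takes values in a finite von Neumann algebra. A closed set $E$, bounded from below, occurs if and only if the union $G$ of its gaps has finite torsion $T(G)$ with respect to $(-d^2/d\lambda^2)^{1/2}$. The least possible norm of $V-\min E$ is comparable to $T(G)^{1/2}$. The same quantity governs the amplitude needed to open prescribed gaps with Hermitian matrix-valued potentials of unrestricted size. No periodicity, ergodicity, or regularity of $E$ is assumed.

The potential is given explicitly in terms of the universal covering of $\bbC\backslash E$. Its norm is estimated by boundary interpolation with Blaschke products.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The point of departure for this paper is the work of Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT14}. They develop Weyl--Titchmarsh theory for Schr\"odinger operators
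\begin{equation}\label{1.1}
H=-\frac{d^2}{dx^2}+V(x),\quad x\in\bbR,
\end{equation}
with matrix-valued potentials, and prove that spectral data determine the coefficients. They also point out that the basic spectral theory extends to bounded operator-valued $V$ (cf.\ \cite{GWZ13}). Here we turn from uniqueness to existence: {\it Which closed sets $E\subset\bbR$ are spectra of operators \eqref{1.1} with bounded $V$, and how large must $V$ be in order to open prescribed gaps?}

The answer involves a single quantity. For real-valued $u$ and open $G\subset\bbR$, let
\begin{equation}\label{1.2}
\cD(u)=\frac1{2\pi}\int_{\bbR^2}ds\,dt\,\frac{|u(s)-u(t)|^2}{(s-t)^2},\qquad
T(G)=\sup_{0\neq u\in C_0^\infty(G)}\frac{\big(\int_\bbR d\lambda\,u(\lambda)\big)^2}{\cD(u)},
\end{equation}
with $T(\emptyset)=0$. Since $\cD$ is the form of $(-d^2/d\lambda^2)^{1/2}$, the number $T(G)\in[0,\infty]$ is the torsional rigidity of $G$ for this operator. We call it the {\it torsion} of $G$. Our potentials take values in a von Neumann algebra with a finite trace, the basic example being $\bbC^{m\times m}$. We prove the following: \\[2mm]
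$\bullet$ A closed set $E$ with $\min E=0$ is the spectrum of such an operator with bounded $V$ if and only if $G=(0,\infty)\backslash E$ has finite torsion. The infimum of $\|V\|_\infty$ over these potentials lies between $T(G)^{1/2}/5$ and $CT(G)^{1/2}$, with an absolute constant $C$ (Theorem \ref{t5.1}). \\[2mm]
$\bullet$ The same two bounds hold for the amplitude at which matrix-valued potentials, of unrestricted finite size, can remove every compact subset of $G$ from the spectrum (Theorem \ref{t5.3}). \\[2mm]
$\bullet$ If $T(G)<\infty$, an explicit bounded potential $V(x)=e^{-ixB}We^{ixB}$ has the harmonic measure of $\bbC\backslash E$ as its spectral type (Theorem \ref{t4.1}).

\medskip

Finite torsion is in particular necessary for scalar potentials. We do not prove that it is sufficient for $m=1$, or for any other fixed $m$.

It is useful to place these results in context. Restrictions on the gap lengths for bounded potentials go back to Hartman and Putnam \cite{HP50}. The spectra of scalar periodic operators were characterized by Marchenko and Ostrovskii \cite{MO75} in terms of conformal maps onto combs; see also Garnett and Trubowitz \cite{GT84} and, for the role of Dirichlet integrals, Kargaev and Korotyaev \cite{KK95}. Without periodicity, the usual bound for a potential with prescribed gaps $G_j$ is $\|V-\min E\|_\infty\leq\sum_j|G_j|$. It comes from the trace formula for reflectionless potentials (Craig \cite{Cr89}), and finite total gap length is accordingly assumed in the inverse theory of Sodin and Yuditskii \cite{SY95} for homogeneous sets. For such sets our condition reads $\sum_j|G_j|^2<\infty$ (Corollary \ref{c5.2}). Kotani \cite{Ko85} constructed stationary random potentials from a prescribed Floquet exponent, with bounds in the mean rather than uniform ones.

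In general, gap lengths do not decide the question. Spectra of bounded potentials can have Hausdorff dimension zero \cite{DFL17}, and Damanik and Fillman \cite{DF20} ask in which sense their size is bounded from below. Eichinger and Luki\'c \cite{EL20} found a universal necessary condition for uniformly locally integrable scalar potentials, namely a two-term expansion of the Martin function of $\bbC\backslash E$. The Dirac case is treated in \cite{EGL20}. By \eqref{2.1} below, $T(G)$ is a coefficient in such an expansion, but for the set $\bbR\backslash G$. Thus, as in \cite{EGNT14}, the second-order problem is controlled by an object belonging to a first-order one.

Several ingredients of our proofs are borrowed. The necessity argument uses the averaged Weyl--Titchmarsh function of Johnson and Moser \cite{JM82} and identities of Kotani \cite{Ko84} and Kotani and Simon \cite{KS88}. Uniformization of $\bbC\backslash E$ is the basis of \cite{SY97}, where operators correspond to characters of the covering group. We use the regular representation instead, which makes Widom-type conditions unnecessary. Our norm bound can be viewed as a nonlinear version of Haagerup's inequality \cite{Ha79}. Its proof adapts Earl's idea \cite{Ea70} of interpolating by Blaschke products with one movable zero for each node.

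Section \ref{s2} collects the properties of the torsion and proves necessity. In Section \ref{s3} we associate matrices with finite pieces of the universal covering and prove the main estimate. Section \ref{s4} passes to the full covering. Section \ref{s5} contains the characterization and its consequences. Appendix \ref{sA} provides the commutation formula needed for the points of $E$ which harmonic measure does not detect.

Finally, we fix some notation. We write $\bbC_\pm$ for the open half-planes and $\sigma(\cdot)$, $\rho(\cdot)$ for spectrum and resolvent set. For $z\in\bbC\backslash[0,\infty)$, the letter $k$ denotes the root of $k^2=z$ in $\bbC_+$. The letter $C$ denotes absolute constants, which may change from line to line. We often use two facts about a Nevanlinna--Herglotz function $F$. If $F(k)/k\to1$ nontangentially at infinity, then $\Im F(k)\geq\Im k$. If $F(k)=ak+b-\alpha/k+o(1/k)$ there, with real $a,b,\alpha$, then $F(k)=ak+b+\int_\bbR d\mu(t)(t-k)^{-1}$ with $\mu\geq0$ and $\mu(\bbR)=\alpha$.

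\section{Weyl--Titchmarsh Operators and the Torsion of the Gaps}\label{s2}

In this preparatory section we show that the gaps of a bounded potential have finite torsion. The class of potentials is the following.

\begin{hypothesis}\label{h2.1}
Let $\cA$ be a von Neumann algebra on a separable Hilbert space $\cH\neq\{0\}$, with a faithful normal tracial state $\tau$. Suppose $V\colon\bbR\to\cA$ is weakly measurable, $V(\cdot)=V(\cdot)^*$, and $\|V\|_\infty=\sup_x\|V(x)\|<\infty$.
\end{hypothesis}

Then $H$ in \eqref{1.1} is self-adjoint in $L^2(\bbR;\cH)$ on the Sobolev space $H^2(\bbR;\cH)$.

We call an open set {\it elementary} if it is a finite union of bounded intervals with disjoint closures. The torsion is monotone and translation invariant, and $T(sG)=s^2T(G)$ for $s>0$. Moreover, $T(G)$ is the supremum of $T(G')$ over elementary $G'$ with $\ol{G'}\subset G$.

For elementary $G$, let $\Psi_G$ be the continuous function on $\bbC$ which vanishes on $\bbR\backslash G$, is harmonic elsewhere, and differs from $|\Im z|$ by a bounded function. It is even in $y=\Im z$. In $\bbC_+$, the function $\Psi_G-y$ is the Poisson integral of $\Psi_G|_\bbR$, and its $y$-derivative on $G$ equals $-1$. Now $\cD$ is the Dirichlet integral of the Poisson extension, so Green's formula gives $\cD(\Psi_G,u)=\int_\bbR d\lambda\,u$ for $u\in C_0^\infty(G)$. Since $\Psi_G|_\bbR$ vanishes like a square root at $\partial G$, it is an $H^{1/2}$-limit of such $u$. Hence it maximizes the quotient in \eqref{1.2}, and
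\begin{equation}\label{2.1}
T(G)=\int_\bbR d\lambda\,\Psi_G(\lambda)=\pi\lim_{y\uparrow\infty}y[\Psi_G(iy)-y].
\end{equation}
For $G=(a,b)$ one has $\Psi_G=[(\lambda-a)(b-\lambda)]^{1/2}$ on $G$. As $\Psi_G$ increases with $G$, every open set $G$ with components $G_j$ satisfies
\begin{equation}\label{2.2}
T(G)\geq\frac\pi8\sum_j|G_j|^2.
\end{equation}

\begin{lemma}\label{l2.2}
If $G\subset(0,\infty)$ is open, then $T(G\cup(-1,0))\leq C[1+T(G)]$.
\end{lemma}
\begin{proof}
Let $u\in C_0^\infty(G\cup(-1,0))$. Since $u=0$ on $(-\infty,-1]$, \eqref{1.2} yields $\int_{-1}^\infty dt\,u(t)^2/(1+t)\leq\pi\cD(u)$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $(\int dt\,\chi u)^2\leq C\cD(u)$. Moreover, $\int ds\,|\chi(s)-\chi(t)|^2(s-t)^{-2}\leq C/(1+|t|)$ implies $\cD((1-\chi)u)\leq C\cD(u)$. It remains to note that $(1-\chi)u\in C_0^\infty(G)$.
\end{proof}

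\begin{theorem}\label{t2.3}
Assume Hypothesis \ref{h2.1}. If $0\leq V\leq K$, then
\begin{equation}\label{2.3}
T((0,\infty)\backslash\sigma(H))\leq2^{1/2}\pi K^2.
\end{equation}
In general, $T((-\|V\|_\infty,\infty)\backslash\sigma(H))\leq18\|V\|_\infty^2$.
\end{theorem}
\begin{proof}
The second claim follows from the first one applied to $V+\|V\|_\infty$. So let $0\leq V\leq K$, $G=(0,\infty)\backslash\sigma(H)$, and $z\in\bbC\backslash[0,\infty)$.

Let $M_\pm(z,x)$ be the Weyl--Titchmarsh operators (cf.\ \cite{GWZ13}). Thus $\pm\psi'(x)=M_\pm(z,x)\psi(x)$ for the solutions of $-\psi''+V\psi=z\psi$ which are square integrable near $\pm\infty$. If $H_x$ is the Dirichlet operator on $(x,\infty)$, the solution at $+\infty$ with $\psi(x)=v$ is $\psi=\eta-(H_x-z)^{-1}V\eta$, where $\eta(x')=e^{ik(x'-x)}v$. Hence
\begin{equation}\label{2.4}
\bigg\|M_+(z,x)-ik+\int_x^\infty dx'\,e^{2ik(x'-x)}V(x')\bigg\|\leq\frac{K^2}{2\Im(k)\operatorname{dist}(z,[0,\infty))}.
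\end{equation}
If $V$ is replaced by $tV$, $t\in[0,1]$, this construction also shows that $M_\pm$ are bounded and smooth in $(z,t)$, uniformly in $x$. They commute with the commutant of $\cA$, so they lie in $\cA$. They satisfy $\pm M_\pm'+M_\pm^2=Q$, where $Q=tV-z$ and the prime is the weak $x$-derivative.

The diagonal Green's function is $g=-(M_++M_-)^{-1}$, and the Riccati equations give $g'=gM_+-M_-g$. Since the resolvent maps $H^{-1}$ to $H^1$, the function $g$ is analytic on the whole resolvent set, uniformly in $x$. It is self-adjoint for real $z$, and $\Im g\geq0$ for $z\in\bbC_+$.

Fix a generalized limit as $R\uparrow\infty$, and let $\langle F\rangle$ be the limit of $(2R)^{-1}\int_{-R}^Rdx\,\tau(F(x))$. This mean is translation invariant and annihilates derivatives of bounded Lipschitz functions. Put $w=\langle M_+\rangle$. With a dot denoting $\partial_z$ or $\partial_t$, cyclicity of $\tau$ yields
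\begin{equation*}
\tau\big(g\dot M_+\big)'=\tau\big(g\dot Q\big)-\tau\big((M_++M_-)g\dot M_+\big)=\tau\big(g\dot Q\big)+\tau\big(\dot M_+\big).
\end{equation*}
Consequently,
\begin{equation}\label{2.5}
\partial_zw=\langle g\rangle,\qquad\partial_tw=-\langle gV\rangle.
\end{equation}
Let $z\in\bbC_+$. As $w=ik$ for $t=0$, the second identity shows $0\leq\Im w\leq\Re k$. From now on $t=1$. The formula $(v,\Im(M_+)v)=\Im(z)\int_x^\infty dx'\,\|\psi\|^2$ bounds $\Im M_+$ away from zero, uniformly in $x$. The Riccati equation gives
\begin{equation*}
\tau(\log\Im M_+)'=-\Im(z)\,\tau\big((\Im M_+)^{-1}\big)-2\tau(\Re M_+),
\end{equation*}
and hence $\Re w\leq0$. Thus $k$ and $-iw$ both lie in the closed first quadrant, and $\Phi=-ikw$ is a Nevanlinna--Herglotz function of $z$. By \eqref{2.4},
\begin{equation}\label{2.6}
|\Phi(iy)-iy+\langle V\rangle/2|\leq2^{-1/2}K^2/y,\quad y>0.
\end{equation}
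In particular, $N=\Im(2\Phi-z)$ satisfies $N\geq\Im z$ in $\bbC_+$.

By \eqref{2.5}, $w$ continues analytically across $G$, and $\Im w$ is locally constant on $G$. Therefore,
\begin{equation*}
\partial_yN=\partial_\lambda(2k\Im w-\lambda)=k^{-1}\Im w-1\leq0\ \text{ on }G.
\end{equation*}
So the even extension of $N$ is superharmonic in $\bbC_+\cup G\cup\bbC_-$. For elementary $G'\subset G$, the difference $N-\Psi_{G'}$ is bounded from below and has nonnegative lower limits on $\bbR\backslash G'$. The maximum principle gives $\Psi_{G'}\leq N$. Now \eqref{2.1} and \eqref{2.6} imply \eqref{2.3}.
\end{proof}

\section{Matrices Associated with Finite Trees of Sheets}\label{s3}

This is our principal section. Given an open set $G\subset(0,\infty)$ with bounded components $G_j$, let $\Gamma$ be the free group with one generator $\gamma_j$ for each $G_j$. For $\gamma\in\Gamma$ let $\Pi_\gamma$ be a copy of $\bbC\backslash[0,\infty)$, called a {\it sheet}, with coordinate $k\in\bbC_+$. Let $\Lambda\subset\Gamma$ be a connected subset of the Cayley tree. Whenever $\gamma,\gamma\gamma_j\in\Lambda$, we glue the upper edge of $G_j$ on $\Pi_\gamma$ to the lower edge of $G_j$ on $\Pi_{\gamma\gamma_j}$. This turns the sheets $\Pi_\gamma$, $\gamma\in\Lambda$, into a simply connected Riemann surface $X(G,\Lambda)$, on which $z$ is a holomorphic function.

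\begin{hypothesis}\label{h3.1}
Suppose $G\neq\emptyset$ is elementary, $\ol G\subset(0,\infty)$, and $\Lambda$ is finite and connected. Put $r=(2T(G)/\pi)^{1/4}$.
\end{hypothesis}

In this case $X(G,\Lambda)$ consists of finitely many half-planes glued along intervals in the pattern of a tree. It is thus the interior of a closed disk, on whose boundary $z$ takes values in $[0,\infty]$. We identify it with $\bbC_+$ by a conformal coordinate $\zeta$. By reflection, $z$ is a real rational function of $\zeta$. Its only poles are double poles $\xi_\gamma$, $\gamma\in\Lambda$, which correspond to $k=\infty$ on $\Pi_\gamma$. We choose $\zeta$ so that all $\xi_\gamma\in\bbR$ are finite.

Near $\xi_\gamma$ one has $k=c_\gamma(\xi_\gamma-\zeta)^{-1}+O(1)$ with $c_\gamma>0$. We introduce
\begin{equation}\label{3.1}
\theta_\gamma(\zeta)=\frac{c_\gamma}{\xi_\gamma-\zeta}+\text{const},\qquad e_\gamma(\zeta)=\frac{c_\gamma^{1/2}}{\xi_\gamma-\zeta},\qquad L_{\gamma\delta}=\frac{(c_\gamma c_\delta)^{1/2}}{\xi_\gamma-\xi_\delta},
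\end{equation}
where $L_{\gamma\gamma}=0$ and the real constant is fixed by $\theta_\gamma=k+O(1/k)$ on $\Pi_\gamma$. Let $\Theta$ be $\sum_\gamma\theta_\gamma$ plus any real constant. Define real numbers $B_\gamma$ and $\rho_\gamma$ by
\begin{equation}\label{3.2}
\Theta=k+B_\gamma-\rho_\gamma/k+O(k^{-2})\ \text{ on }\Pi_\gamma.
\end{equation}
Finally, let $e=(e_\gamma)_{\gamma\in\Lambda}$, let $B=\diag(B_\gamma)$, and let $W$ be the real symmetric matrix
\begin{equation}\label{3.3}
W_{\gamma\gamma}=2\rho_\gamma,\qquad W_{\gamma\delta}=2(B_\gamma-B_\delta)L_{\gamma\delta},\quad\gamma\neq\delta.
\end{equation}

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}, and let $H(p)=(p-B)^2+W$, $p\in\bbR$. Then, for bounded continuous $\varphi$ and $\zeta\in\bbC_+$,
\begin{equation}\label{3.4}
\int_\bbR dp\,\frac{(e(\zeta),\varphi(H(p))e(\zeta))}{|p-\Theta(\zeta)|^2}=\int_\bbR dt\,\frac{\varphi(z(t))}{|t-\zeta|^2}.
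\end{equation}
\end{lemma}
\begin{proof}
Near $\xi_\delta$ one has $z=(\Theta-B_\delta)^2+2\rho_\delta+O(1/k)$. Hence the rational function $[z-(\Theta-B_\gamma)^2]e_\gamma$ has the principal part $W_{\gamma\delta}e_\delta$ at $\xi_\delta$. It vanishes at infinity, and so
\begin{equation*}
\big[(\Theta-B)^2+W\big]e=ze.
\end{equation*}
For $p\neq\Theta(\infty)$, the equation $\Theta(t)=p$ has $|\Lambda|$ real roots, and $H(p)e(t)=z(t)e(t)$ at each of them. Since $(e(t),e(\zeta))=[\Theta(\zeta)-\Theta(t)]/(\zeta-t)$, these vectors form an orthogonal basis with $\|e(t)\|^2=\Theta'(t)$ (as in Clark \cite{Cl72}). So the integrand on the left of \eqref{3.4} equals $\sum_{\Theta(t)=p}\varphi(z(t))\Theta'(t)^{-1}|t-\zeta|^{-2}$. Substituting $p=\Theta(t)$ completes the proof.
\end{proof}

Our aim is to bound $W$ independently of $\Lambda$ and of the number of gaps. We begin with its diagonal.

\begin{lemma}\label{l3.3}
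Assume Hypothesis \ref{h3.1}. Then, for all $\gamma\in\Lambda$,
\begin{equation}\label{3.5}
\sum_\delta L_{\gamma\delta}^2\leq\rho_\gamma\leq r^2,
\end{equation}
and on $\Pi_\gamma$,
\begin{equation}\label{3.6}
|\theta_\gamma-k|\leq\frac{r^2}{\Im k},\qquad\bigg|\frac{d\theta_\gamma}{dk}-1\bigg|\leq\frac{r^2}{(\Im k)^2},\qquad|\Theta-B_\gamma-k|\leq\frac{r^2}{\Im k}.
\end{equation}
\end{lemma}
\begin{proof}
On $\Pi_\gamma$, both $\theta_\gamma$ and $\Theta$ are Nevanlinna--Herglotz functions of $k$. Write $\theta_\gamma=k-\alpha_\gamma/k+O(k^{-2})$, so that $\alpha_\gamma\geq0$. Expanding the other $\theta_\delta$ at $\xi_\gamma$ gives $\rho_\gamma=\alpha_\gamma+\sum_\delta L_{\gamma\delta}^2$. Thus all claims follow from $\rho_\gamma\leq r^2$.

Let $G_j=(a_j,b_j)$, and consider the classical comb map (cf.\ \cite{MO75})
\begin{equation*}
\Theta_*(z)=\int_0^z\frac{dt}{2t^{1/2}}\prod_j\frac{t-\lambda_j}{[(t-a_j)(t-b_j)]^{1/2}}=k-\frac{p_1}k-\frac{p_2}{k^3}+O(k^{-5}).
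\end{equation*}
Here the $\lambda_j\in G_j$ are chosen so that the integrals over all gaps vanish. This function maps $\bbC_+$ onto the first quadrant with vertical slits, which are the images of the gaps. The even extension $Y$ of $\Im\Theta_*$ is continuous, vanishes on $[0,\infty)\backslash G$, and is harmonic elsewhere. On $X(G,\Lambda)$, the function $Y\circ z-\Im\Theta$ is harmonic with nonnegative boundary values, and it tends to zero at each $\xi_\gamma$. Hence
\begin{equation}\label{3.7}
\Im\Theta\leq Y\circ z,
\end{equation}
and so $\rho_\gamma\leq p_1$.

Since $\Theta_*^2=z-2p_1-(2p_2-p_1^2)/z+O(z^{-2})$ is a Nevanlinna--Herglotz function, $p_1^2\leq2p_2$. Next, $\Im(k\Theta_*)$ vanishes on $\bbR\backslash G$, and on $G$ its $y$-derivative equals $\Re(\Theta_*)/(2k)\geq0$. Its even extension is therefore subharmonic across $G$ and, by the maximum principle, at most $\Psi_G$. As $k\Theta_*=z-p_1-p_2/z+O(z^{-2})$, \eqref{2.1} gives $p_2\leq T(G)/\pi$. Thus $p_1\leq r^2$.
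\end{proof}

The following boundary variant of Earl's construction \cite{Ea70} will convert bounds on row sums into bounds on operator norms.

\begin{lemma}\label{l3.4}
Let $\xi_\gamma$ be finitely many distinct real numbers, and let $c_\gamma>0$ and $r>0$ satisfy $\sum_{\delta\neq\gamma}c_\gamma c_\delta(\xi_\gamma-\xi_\delta)^{-2}\leq r^2$ for all $\gamma$. Given unimodular numbers $a_\gamma$, there is a finite Blaschke product $F$ on $\bbC_+$, possibly constant, with
\begin{equation}\label{3.8}
F(\xi_\gamma)=a_\gamma,\qquad c_\gamma|F'(\xi_\gamma)|\leq4r\ \text{ for all }\gamma.
\end{equation}
\end{lemma}
\begin{proof}
Let $\vartheta_\delta(\zeta)=c_\delta/(\xi_\delta-\zeta)$. For $t_\delta\in\bbR\cup\{\infty\}$ put
\begin{equation*}
F=\prod_\delta F_\delta,\qquad F_\delta=\frac{t_\delta-ir}{t_\delta+ir}\cdot\frac{t_\delta-\vartheta_\delta+ir}{t_\delta-\vartheta_\delta-ir},
\end{equation*}
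where $F_\delta=1$ if $t_\delta=\infty$. The numbers $F_\delta(\xi_\delta)=(t_\delta-ir)/(t_\delta+ir)$ serve as coordinates on the torus of parameters. In these coordinates, $(F(\xi_\gamma))_\gamma$ is a continuous map of the torus into itself. Replacing the finite real numbers $\vartheta_\delta(\xi_\gamma)$, $\gamma\neq\delta$, by $s\vartheta_\delta(\xi_\gamma)$, $s\in[0,1]$, deforms this map into the identity. So it has degree one and is onto.

On $\bbR$ one has $|F_\delta'|=2r\vartheta_\delta'/[(\vartheta_\delta-t_\delta)^2+r^2]$. This is at most $2r/c_\delta$ at $\xi_\delta$, and at most $2r^{-1}c_\delta(\xi_\gamma-\xi_\delta)^{-2}$ at $\xi_\gamma\neq\xi_\delta$. Summing over $\delta$ gives the bound in \eqref{3.8}.
\end{proof}

Write $\zeta=h_\gamma(k)$ on $\Pi_\gamma$, and introduce the matrix
\begin{equation}\label{3.9}
A_{\gamma\delta}(k)=h_\gamma'(k)^{1/2}e_\delta(h_\gamma(k)),\quad k\in\bbC_+.
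\end{equation}
Then $A_{\gamma\gamma}^2=d\theta_\gamma/dk$, and we choose the root so that $A_{\gamma\gamma}\to1$ as $k\to\infty$.

\begin{lemma}\label{l3.5}
Assume Hypothesis \ref{h3.1}. If $\Im k\geq48r$, then $\|A(k)-I\|\leq24r/\Im k$.
\end{lemma}
\begin{proof}
Put $y=\Im k$, $\e=4r/y\leq1/12$, and $\zeta_\gamma=h_\gamma(k)$. Let $a=\diag(a_\gamma)$ with $a_\gamma\in\{\pm1\}$. Take $F$ from Lemma \ref{l3.4}, and set $d_\gamma=c_\gamma|F'(\xi_\gamma)|$ and $\Phi=\diag(F(\zeta_\gamma))$.

Unless $F$ is constant, $i(1+a_\gamma F\circ h_\gamma)/(1-a_\gamma F\circ h_\gamma)$ is a Nevanlinna--Herglotz function asymptotic to $2k/d_\gamma$. Its imaginary part is then at least $2y/d_\gamma$, and so $|1-a_\gamma F(\zeta_\gamma)|\leq d_\gamma/y$. In all cases,
\begin{equation}\label{3.10}
\|\Phi\|\leq1,\qquad\|\Phi-a\|\leq\e.
\end{equation}

The Pick kernel $i\big[1-F(\zeta)\ol{F(\zeta')}\big]/\big(\zeta-\ol{\zeta'}\big)$ is positive semidefinite on $\bbC_+\cup\bbR$. Evaluate it at the points $\zeta_\gamma$ and $\xi_\gamma$, with the weights $h_\gamma'(k)^{1/2}$ and $c_\gamma^{1/2}$. This gives a nonnegative $2\times2$ block matrix with
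\begin{equation*}
P_{11}=\cG-\Phi\cG\Phi^*,\quad P_{12}=-i(A-\Phi Aa),\quad P_{22}=\diag(d_\gamma)+i(L-aLa),
\end{equation*}
where $\cG_{\gamma\delta}=ih_\gamma'(k)^{1/2}\,\ol{h_\delta'(k)^{1/2}}/\big(\zeta_\gamma-\ol{\zeta_\delta}\big)$. We use $0\leq P_{jj}\leq P_{jj}+aP_{jj}a$. For $j=2$ the right-hand side equals $2\diag(d_\gamma)$, so $\|P_{22}\|\leq8r$. By \eqref{3.10}, $P_{11}$ differs in norm by at most $2\e\|\cG\|$ from $\cG-a\cG a$, which changes sign under conjugation by $a$. Therefore,
\begin{equation*}
\|P_{11}\|\leq4\e\|\cG\|,\qquad\|\cG-a\cG a\|\leq6\e\|\cG\|.
\end{equation*}
The average of $a\cG a$ over all choices of signs is the diagonal part of $\cG$. By the Schwarz--Pick lemma, $\cG_{\gamma\gamma}\leq1/(2y)$. Since $6\e\leq1/2$, it follows that $\|\cG\|\leq1/y$.

Hence $\|P_{12}\|^2\leq\|P_{11}\|\|P_{22}\|\leq8\e^2$, and $\|A-aAa\|\leq3\e+\e\|A\|$. Also, $|A_{\gamma\gamma}-1|\leq\e$ by \eqref{3.6}. Averaging once more gives $\|A-I\|\leq4\e+\e\|A\|$, which implies $\|A-I\|\leq6\e$.
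\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{t3.6}
Assume Hypothesis \ref{h3.1}. Then $\|W\|\leq CT(G)^{1/2}$.
\end{theorem}
\begin{proof}
A dilation of $G$ multiplies $W$ and $T(G)^{1/2}$ by the same factor. So we may assume $r=1/100$, and must show $\|W\|\leq C$. Fix $u\in\bbR^\Lambda$ and $s\in\{\pm1\}$.

{\it Step 1. The quadratic form as a sum of residues.} Let $f=\sum_\gamma u_\gamma e_\gamma$. The differential $f^2d\zeta$ is real on $\bbR$ and has poles only at the $\xi_\gamma$. On $\Pi_\gamma$ it equals $f_\gamma^2dk$, where $f_\gamma(k)=(A(k)u)_\gamma$. For large $k$ there is an expansion with real coefficients,
\begin{equation*}
f_\gamma^2=u_\gamma^2+f_{\gamma,1}k^{-1}+f_{\gamma,2}k^{-2}+\cdots.
\end{equation*}
Here $f_{\gamma,1}=-\operatorname{Res}_{\xi_\gamma}f^2d\zeta=-2\sum_\delta L_{\gamma\delta}u_\gamma u_\delta$. The residues of $\Theta f^2d\zeta$ add up to zero. By \eqref{3.2} and \eqref{3.3}, this means
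\begin{equation}\label{3.11}
\sum_\gamma f_{\gamma,2}=\sum_\gamma\big(\rho_\gamma u_\gamma^2-B_\gamma f_{\gamma,1}\big)=\tfrac12(u,Wu).
\end{equation}

{\it Step 2. An auxiliary surface with simple poles.} Remove $(-\infty,-1]$ from every sheet. The remaining surface $\wti X$ is a tree of $2|\Lambda|$ half-planes $\Pi_\gamma^\pm=\Pi_\gamma\cap\{z\in\bbC_\pm\}$, glued along components of $\wti G=G\cup(-1,0)$. Identify $\wti X$ with $\bbC_+$ by a coordinate $\wti\zeta$. As before, $z$ is rational in $\wti\zeta$. It now has a simple pole $\wti\xi_\iota$, which we take to be finite, for each half-plane $\iota=(\gamma,\pm)$. Near this pole, $\pm z=\vartheta_\iota+O(1)$, where $\vartheta_\iota=\wti c_\iota/\big(\wti\xi_\iota-\wti\zeta\,\big)$ and $\wti c_\iota>0$.

As in \eqref{3.7}, the maximum principle gives $\sum_\iota\Im\vartheta_\iota\leq\Psi_{\wti G}\circ z$. On the half-plane $\iota$ one has $\Im\vartheta_\iota\geq|\Im z|$, so the other terms add up to at most $\Psi_{\wti G}(z)-|\Im z|$ there. Multiply by $y$ and let $z=\pm iy\to\infty$. By \eqref{2.1} and Lemma \ref{l2.2},
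\begin{equation*}
\sum_{\iota'\neq\iota}\wti c_\iota\wti c_{\iota'}\big(\wti\xi_\iota-\wti\xi_{\iota'}\big)^{-2}\leq T\big(\wti G\big)/\pi\leq C.
\end{equation*}
Apply Lemma \ref{l3.4} to these points, with the value $\mp is$ at $\iota=(\gamma,\pm)$, and put $S=i(1+F)/(1-F)$. Then $S$ maps $\wti X$ into $\bbC_+$. It is real on the boundary, apart from finitely many simple poles. At $\wti\xi_\iota$ it is analytic, with value $\pm s$ and $\wti c_\iota S'\big(\wti\xi_\iota\big)\leq C$. Consequently, on $\Pi_\gamma^\pm$,
\begin{equation}\label{3.12}
S\mp s=\pm\int_\bbR\frac{d\nu_\gamma^\pm(t)}{t-z},\qquad\nu_\gamma^\pm\geq0,\quad\nu_\gamma^\pm(\bbR)\leq C.
\end{equation}

{\it Step 3. Contour integration.} Using the principal branch of the root, consider
\begin{equation*}
\Xi=(z+1)^{1/2}Sf^2d\zeta
\end{equation*}
on the part of $X(G,\Lambda)$ where $\Re z>-1/2$ and $|z|<R^2$, with $R$ large. We integrate $\Xi$ over the positively oriented boundary, indented at the poles of $S$, and take imaginary parts.

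On the portion of the boundary where $\zeta$ is real, $z\geq0$ and $\Xi$ is real. There $S$ is meromorphic in $\zeta$ by reflection, and its residues are negative. Each indentation therefore contributes $i$ times a nonnegative number in the limit. (At $\zeta=\infty$ use the coordinate $-1/\zeta$.)

The rest of the boundary consists of one path $\mathcal C_R$ on each sheet. It runs from $k=R$ to $k=-R$: first along $|k|=R$, then down the line $\ell=\{\Re z=-1/2\}$, and then again along $|k|=R$. By Cauchy's theorem, the integrals of $\Xi$ over these paths have a sum with nonpositive imaginary part.

On $\Pi_\gamma$ write $(z+1)^{1/2}S=sk+D_\gamma$. The differential $kf_\gamma^2dk$ is holomorphic on the entire sheet. Its integral over $\mathcal C_R$ thus equals that over the semicircle $|k|=R$, whose imaginary part is $\pi f_{\gamma,2}$. By \eqref{3.11},
\begin{equation}\label{3.13}
\frac{\pi s}2(u,Wu)\leq\limsup_{R\uparrow\infty}\sum_\gamma\bigg|\Im\int_{\mathcal C_R}D_\gamma f_\gamma^2\,dk\bigg|.
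\end{equation}

{\it Step 4. The remainder.} On $\Pi_\gamma^\pm$ the principal root satisfies $z^{1/2}=\pm k$, so
\begin{equation}\label{3.14}
D_\gamma=(z+1)^{1/2}(S\mp s)\pm s\big[(z+1)^{1/2}-z^{1/2}\big].
\end{equation}
On each half-plane, $S$ is analytic in $1/z$ at infinity. By \eqref{3.12}, therefore, $|D_\gamma|\leq C/R$ on the two arcs for large $R$. Since $f_\gamma\to u_\gamma$, the arcs contribute at most $C\|u\|^2$ to \eqref{3.13}.

On $\ell$, write $z=-1/2+iy$. For $|y|\geq1$, \eqref{3.12} gives $|S\mp s|\leq C/|y|$. For $|y|\leq1$ it follows that $|S|\leq C$, by the Schwarz--Pick lemma for $S$ on the fixed domain $\bbC_+\cup(-1,0)\cup\bbC_-$. Thus $|D_\gamma|\leq C/|k|$ on $\ell$. Moreover, $\Im k\geq2^{-1/2}|k|\geq1/2>48r$ on $\ell$. Lemma \ref{l3.5} and the Cauchy--Schwarz inequality give $\sum_\gamma|f_\gamma^2-u_\gamma^2|\leq C\|u\|^2/|k|$ there. As $\int_\ell|dk|\,|k|^{-2}<\infty$, replacing $f_\gamma^2$ by $u_\gamma^2$ on $\ell$ changes \eqref{3.13} by at most $C\|u\|^2$.

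It remains to bound $\Im\int D_\gamma dk$ over segments of $\ell$. Since $dk=i\,dy/(2k)$, \eqref{3.14} yields
\begin{equation*}
D_\gamma\,dk=i\bigg[\pm\frac{S\mp s}2+\frac s{4z}+O(y^{-2})\bigg]dy,\quad\pm y\geq1,
\end{equation*}
with an absolute constant in the error term. Only the real part of the bracket matters. Now $|\Re(1/z)|\leq y^{-2}$, while by \eqref{3.12},
\begin{equation*}
\int_{\pm y\geq1}dy\,|\Re(S\mp s)|\leq\int_\bbR d\nu_\gamma^\pm(t)\int_0^\infty dy\,\frac{|t+1/2|}{(t+1/2)^2+y^2}\leq C.
\end{equation*}
Hence $s(u,Wu)\leq C\|u\|^2$ for both signs $s$, which proves the theorem.
\end{proof}

\section{The Universal Covering and a Potential with Prescribed Gaps}\label{s4}

The surfaces of Section \ref{s3} have unglued gaps on their boundary, so the measure in \eqref{3.4} still charges $G$. This defect disappears in the limit $\Lambda\uparrow\Gamma$.

Let $\cA_\Gamma$ be the algebra of bounded operators on $\ell^2(\Gamma)$ which commute with left translations. This is the von Neumann algebra generated by the right translations $(R_\gamma u)_\delta=u_{\delta\gamma}$. The diagonal entry at the identity $1\in\Gamma$ is a faithful normal tracial state on it.

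\begin{theorem}\label{t4.1}
Let $G\subset(0,\infty)$ be open with $0<T(G)<\infty$, and put $E=[0,\infty)\backslash G$. Then $E$ is not polar. There are a self-adjoint diagonal operator $B$ in $\ell^2(\Gamma)$ and $W=W^*\in\cA_\Gamma$ such that
\begin{equation}\label{4.1}
V(x)=e^{-ixB}We^{ixB}\in\cA_\Gamma,\qquad\|V(x)\|\leq CT(G)^{1/2},\quad x\in\bbR.
\end{equation}
The spectral measure of the associated operator $H$ has the same null sets as the harmonic measure of $\bbC\backslash E$. In particular, $\sigma(H)\subseteq E$.
\end{theorem}
\begin{proof}
The gaps $G_j$ are bounded by \eqref{2.2}, and $X=X(G,\Gamma)$ is the universal covering of $\bbC\backslash E$. It is conformally equivalent to $\bbC_+$. The group $\Gamma$ acts on it by left multiplication on the labels of the sheets.

Exhaust $X$ by increasing surfaces $X_n=X(G^{(n)},\Lambda_n)$ satisfying Hypothesis \ref{h3.1}. Here $G^{(n)}$ consists of relatively compact subintervals of the first $n$ gaps, and $\Lambda_n$ of the words of length at most $n$ in their generators. We mark the objects belonging to $X_n$ by $n$. Lemma \ref{l3.3} holds for all of them with $r=(2T(G)/\pi)^{1/4}$.

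{\it Step 1. Convergence of the data.} By Carath\'eodory's kernel theorem, the coordinates $\zeta_n$ can be chosen to converge locally uniformly to a conformal map $\zeta\colon X\to\bbC_+$. By \eqref{3.6}, the automorphisms $\theta_\gamma^{(n)}\circ\zeta_n^{-1}$ of $\bbC_+$ stay in a compact set for fixed $\gamma$. So every limit point $\theta_\gamma$ of $\theta_\gamma^{(n)}$ is a conformal map of $X$ onto $\bbC_+$ with $|\theta_\gamma-k|\leq r^2/\Im k$ on $\Pi_\gamma$. There is only one such map. Hence
\begin{equation}\label{4.2}
\theta_\gamma^{(n)}\to\theta_\gamma,\qquad\theta_{\beta\gamma}\circ\beta=\theta_\gamma,\quad\beta,\gamma\in\Gamma.
\end{equation}
Rotating the coordinates, we may assume that the poles of all $\theta_\gamma$ and $\theta_\gamma^{(n)}$ are finite. Then \eqref{3.1} defines $\xi_\gamma$, $c_\gamma$, $e_\gamma$, and $L_{\gamma\delta}$ for $X$, and these are the limits of the quantities for $X_n$. By \eqref{3.5}, the $\xi_\gamma$ are distinct and $\sum_\delta L_{\gamma\delta}^2\leq r^2$.

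The Nevanlinna--Herglotz function $\theta_\delta\circ\big(\theta_\delta^{(n)}\big)^{-1}$ is asymptotic to the identity at infinity. Moreover, for $\gamma\neq\delta$, $L_{\gamma\delta}^2$ is the limit of $\kappa\Im\theta_\delta$ at the point $k=i\kappa$ of $\Pi_\gamma$ as $\kappa\uparrow\infty$, and likewise for $X_n$. Therefore,
\begin{equation}\label{4.3}
\Im\theta_\delta^{(n)}\leq\Im\theta_\delta\ \text{ on }X_n,\qquad\big|L_{\gamma\delta}^{(n)}\big|\leq|L_{\gamma\delta}|.
\end{equation}
By \eqref{3.6} and Fatou's lemma, $\sum_\gamma\Im\theta_\gamma$ converges. It is the imaginary part of a holomorphic function $\Theta$ on $X$. Normalize $\Theta$ and $\Theta_n$ to have real part zero at a fixed point. Since $|e_\gamma|^2=\Im\theta_\gamma/\Im\zeta$, dominated convergence gives, at every point of $X$,
\begin{equation}\label{4.4}
\Theta_n\to\Theta,\qquad e^{(n)}\to e\ \text{ in }\ell^2(\Gamma).
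\end{equation}
Here and below, vectors and matrices are extended by zero outside $\Lambda_n$.

The last bound in \eqref{3.6} now shows that $B_\gamma^{(n)}$ converges to some $B_\gamma$. On $\Pi_\gamma$, the function $\Theta-B_\gamma-k$ is the Cauchy transform of a positive measure of mass $\rho_\gamma\leq\liminf_n\rho_\gamma^{(n)}$. As $\Im\Theta_n\leq\Im\Theta$ implies $\rho_\gamma^{(n)}\leq\rho_\gamma$, one has $\rho_\gamma^{(n)}\to\rho_\gamma$. Thus $W^{(n)}$ converges entrywise to the matrix $W$ given by \eqref{3.3}. By Theorem \ref{t3.6}, $\|W\|\leq CT(G)^{1/2}$.

{\it Step 2. Symmetry.} By \eqref{4.2}, $\Im\Theta$ is $\Gamma$-invariant. It defines a nonconstant positive harmonic function on $\bbC\backslash E$, so $E$ is not polar. Moreover, $\Theta\circ\beta=\Theta+\omega(\beta)$ for a homomorphism $\omega\colon\Gamma\to\bbR$. Hence $B_\gamma=B_1+\omega(\gamma)$ and $\rho_\gamma=\rho_1$.

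Since $\Gamma$ is free, its action on $\zeta$ lifts to $SL(2,\bbR)$. Let $j(\beta,\zeta)$ be the denominator of the corresponding M\"obius map. By \eqref{4.2}, $\xi_{\beta\gamma}=\beta(\xi_\gamma)$ and $c_{\beta\gamma}=c_\gamma j(\beta,\xi_\gamma)^{-2}$. So $L_{\beta\gamma,\beta\delta}$ equals $L_{\gamma\delta}$ times the sign of $j(\beta,\xi_\gamma)j(\beta,\xi_\delta)$. Put $s_\gamma=\operatorname{sgn}j(\gamma,\xi_1)$. The identity $j(\beta\gamma,\xi_1)=j(\beta,\xi_\gamma)j(\gamma,\xi_1)$ shows that $s_\gamma s_\delta L_{\gamma\delta}$ is invariant under left translations. After multiplying the basis vectors of $\ell^2(\Gamma)$ by the signs $s_\gamma$, we obtain \eqref{4.1}. In the sense of matrix entries,
\begin{equation}\label{4.5}
V(x)=\sum_{\gamma\in\Gamma}v_\gamma e^{ix\omega(\gamma)}R_\gamma,\qquad|v_\gamma|=2|\omega(\gamma)L_{1\gamma}|\ \text{ for }\gamma\neq1.
\end{equation}

{\it Step 3. The spectral measure.} Multiplication by $e^{ixB}$, followed by the Fourier transform, turns $H$ into the direct integral of $H(p)=(p-B)^2+W$, $p\in\bbR$.

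We claim that $H_n(p)\to H(p)$ in the strong resolvent sense. The basis vectors $\epsilon_\gamma$ span a core for $H(p)$, and the operators $(H_n(p)-i)^{-1}(B^{(n)}+i)$ are bounded uniformly in $n$. So it suffices to show that $(B^{(n)}+i)^{-1}(H(p)-H_n(p))\epsilon_\gamma\to0$. Each component of this vector tends to zero. By \eqref{3.3} and \eqref{4.3}, the component with index $\delta\neq\gamma$ is bounded by $|W_{\delta\gamma}|+C_\gamma|L_{\delta\gamma}|$, with $C_\gamma$ independent of $n$ and $\delta$. This bound is square summable in $\delta$, which proves the claim.

Fix a point of $X$ lying over $z_0$, and write \eqref{3.4} for $X_n$ at this point. By \eqref{4.4} and the claim, the left-hand side converges to its analog for $X$. To treat the right-hand side, start a planar Brownian motion at $z_0$ and lift it to $X$. That side equals $\pi/\Im\zeta_n$ times the expectation of $\varphi(z)$ at the exit time from $X_n$. These exit times increase to the hitting time of $E$, which is almost surely finite. With $\mu_{z_0}$ the harmonic measure of $\bbC\backslash E$ at $z_0$, we obtain
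\begin{equation}\label{4.6}
\int_\bbR dp\,\frac{(e(\zeta),\varphi(H(p))e(\zeta))}{|p-\Theta(\zeta)|^2}=\frac\pi{\Im\zeta}\int_Ed\mu_{z_0}\,\varphi.
\end{equation}
This identity between measures extends to bounded Borel functions $\varphi$.

The vectors $e(\zeta)$ are total in $\ell^2(\Gamma)$. Indeed, $(u,e(\zeta))$ is the Cauchy transform of a measure with atoms of modulus $c_\gamma^{1/2}|u_\gamma|$ at the distinct points $\xi_\gamma$. By continuity, countably many of these vectors are already total. So for a Borel set $N$, \eqref{4.6} shows that $\chi_N(H(p))=0$ for a.e.\ $p$ if and only if $N$ has harmonic measure zero.
\end{proof}

\section{The Characterization of Spectra and Some Applications}\label{s5}

We now combine the two halves of the argument.

\begin{theorem}\label{t5.1}
For a nonempty closed set $E\subset\bbR$, the following are equivalent: \\
$(i)$ $E=\sigma(H)$ for some potential $V$ satisfying Hypothesis \ref{h2.1}. \\
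$(ii)$ $E_0=\inf E$ is finite, and $G=(E_0,\infty)\backslash E$ satisfies $T(G)<\infty$. \\
Every potential in $(i)$ obeys $\|V-E_0\|_\infty\geq T(G)^{1/2}/5$. If $(ii)$ holds, there is a strongly continuous one with $\|V-E_0\|_\infty\leq CT(G)^{1/2}$.
\end{theorem}
\begin{proof}
In both cases $E$ is bounded from below, and we may assume $E_0=0$. Theorem \ref{t2.3} shows that $(i)$ implies $(ii)$, and gives the lower bound.

Assume $(ii)$. If $G=\emptyset$, take $V=0$. Otherwise, let $V_0$ be the potential from Theorem \ref{t4.1}, so that $\sigma(H_0)\subseteq E$. Choose an at most countable dense subset $\{\lambda_l\}_{l\geq1}$ of $E\backslash\sigma(H_0)$. Theorem \ref{tA.1} provides $\cA_\Gamma$-valued potentials $V_l$ with $\|V_l\|_\infty\leq CT(G)^{1/2}$ and $\sigma(H_l)=\sigma(H_0)\cup\{\lambda_l\}$. The potential $V=\bigoplus_{l\geq0}V_l$ is strongly continuous, and its spectrum is $E$. It takes values in $\bigoplus_{l\geq0}\cA_\Gamma$, where a convex combination of the traces with positive weights is a faithful normal tracial state.
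\end{proof}

The next result applies in particular to all sets which are homogeneous in the sense of Carleson.

\begin{corollary}\label{c5.2}
Let $E=[E_0,\infty)\backslash\bigcup_j(a_j,b_j)$, with disjoint gaps of finite lengths $\ell_j=b_j-a_j$. Suppose $|E\cap[b_j,b_j+\ell_j]|\geq\eta\ell_j$ for some $\eta>0$ and all $j$. Then $E$ is the spectrum of a potential satisfying Hypothesis \ref{h2.1} if and only if $\sum_j\ell_j^2<\infty$.
\end{corollary}
\begin{proof}
For $u\in C_0^\infty(G)$,
\begin{equation*}
\cD(u)\geq\frac1\pi\int_Gds\,u(s)^2\int_E\frac{dt}{(s-t)^2}\geq\frac\eta{4\pi}\sum_j\frac1{\ell_j}\int_{a_j}^{b_j}ds\,u(s)^2.
\end{equation*}
The Cauchy--Schwarz inequality gives $T(G)\leq(4\pi/\eta)\sum_j\ell_j^2$. Now use \eqref{2.2} and Theorem \ref{t5.1}.
\end{proof}

Some thickness assumption is needed here. The set $\{\log n\}_{n\in\bbN}$ has square summable gaps. But it is polar, so its gaps have infinite torsion by Theorem \ref{t4.1}.

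Our final result concerns finite matrices only.

\begin{theorem}\label{t5.3}
Let $G\subset(0,\infty)$ be open. Let $K(G)\in[0,\infty]$ be the infimum of all $K$ with the following property: For every compact $J\subset G$ there are $m\in\bbN$ and $V=V^*\in L^\infty(\bbR)^{m\times m}$ such that $\|V\|_\infty\leq K$ and $J\cap\sigma(H)=\emptyset$. Then
\begin{equation}\label{5.1}
T(G)^{1/2}/5\leq K(G)\leq CT(G)^{1/2}.
\end{equation}
The upper bound is achieved by potentials whose entries are finite linear combinations of functions $e^{i\omega x}$, $\omega\in\bbR$.
\end{theorem}

We use two known facts about a finitely generated free group $\Gamma$ with word length $|\cdot|$.

\begin{theorem}[\cite{Ha79}, \cite{CM14}]\label{t5.4}
$(i)$ For $n\in\bbN$ and $a_\gamma\in\bbC$,
\begin{equation*}
\Big\|\sum_{|\gamma|=n}a_\gamma R_\gamma\Big\|\leq(n+1)\Big(\sum_{|\gamma|=n}|a_\gamma|^2\Big)^{1/2}.
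\end{equation*}
$(ii)$ There are unitary representations $\pi_m$ of $\Gamma$ on $\bbC^m$, $m\in\bbN$, such that $\|\sum_\gamma a_\gamma\pi_m(\gamma)\|\to\|\sum_\gamma a_\gamma R_\gamma\|$ as $m\to\infty$, for every finitely supported family $a_\gamma\in\bbC$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t5.3}]
The lower bound follows from Theorem \ref{t2.3}, with $J$ the closure of an elementary set. For the upper bound, fix $J\neq\emptyset$. Shrinking $G$, we may assume that $G$ is elementary and $\ol G\subset(0,\infty)$. Let $V$ be the potential \eqref{4.5}.

We first show that this series converges in norm. Let $U_n=\sum_{|\gamma|\geq n}\Im\theta_\gamma$, $n\geq1$, and let $Y$ be the function in \eqref{3.7} belonging to $G$. The proof of \eqref{3.7} applies to this $Y$ on each of the surfaces exhausting $X$, so $0\leq U_n\leq\Im\Theta\leq Y\circ z$. Thus $U_n$ has boundary values zero over $E$. On $\Pi_\gamma$ with $|\gamma|<n$ it is at most $Y-\Im k$, and hence bounded.

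Let $m_l$ be the supremum of $U_n$ over the gaps which join two sheets with labels of length at most $l$. For $l<n$, consider the union of two such sheets and the gap joining them. On this gap, the harmonic measure of the remaining gap edges is less than one, and it tends to zero at the endpoints. It is therefore at most some $q<1$ depending only on $G$. Hence $m_l\leq qm_{l+1}$, and $m_1\leq q^{n-1}\sup_GY$. On $\Pi_1$, the function $U_n$ is the Poisson integral of its boundary values in $k$, which vanish unless $k^2\in G$. Therefore,
\begin{equation*}
\sum_{|\gamma|\geq n}L_{1\gamma}^2\leq\lim_{\kappa\uparrow\infty}\kappa\,U_n\big|_{k=i\kappa}=O(q^n).
\end{equation*}
Since $\omega(\gamma)=O(|\gamma|)$, Theorem \ref{t5.4}\,$(i)$ shows that \eqref{4.5} converges in norm, uniformly in $x$.

Let $V_N$ be the sum over $|\gamma|\leq N$. For large $N$ one has $\|V_N\|_\infty\leq CT(G)^{1/2}$ and $J\cap\sigma(H_N)=\emptyset$. Fix such an $N$, and define the Hermitian $m\times m$ potentials
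\begin{equation*}
V^{[m]}(x)=\sum_{|\gamma|\leq N}v_\gamma e^{ix\omega(\gamma)}\pi_m(\gamma).
\end{equation*}
Let $\cB$ be the unital $C^*$-algebra on $L^2(\bbR)$ generated by the $e^{ix\omega(\gamma)}$ and by the $C_0$-functions of $-i\,d/dx$. It is a quotient of the crossed product of a commutative algebra by an abelian group, and hence nuclear (cf.\ \cite{BO08}).

Let $\mathcal Q$ be the algebra of bounded sequences in $\bbC^{m\times m}\otimes\cB$, $m\in\bbN$, modulo null sequences. By Theorem \ref{t5.4}\,$(ii)$, $R_\gamma\mapsto(\pi_m(\gamma)\otimes I)_m$ defines a $*$-homomorphism of the reduced algebra $C_r^*(\Gamma)$ into $\mathcal Q$. It commutes with the constant copy of $\cB$. By nuclearity, the two combine into a $*$-homomorphism of the spatial tensor product $C_r^*(\Gamma)\otimes\cB$ into $\mathcal Q$.

This homomorphism sends $V_N$ to $(V^{[m]})_m$, so $\limsup_m\|V^{[m]}\|_\infty\leq\|V_N\|_\infty$. By the Neumann series, it sends $(H_N+c)^{-1}$ to $((H^{[m]}+c)^{-1})_m$ for large $c$. It therefore sends $\varphi(H_N)$ to $(\varphi(H^{[m]}))_m$ for $\varphi\in C_0(\bbR)$. Choose $\varphi=1$ on $J$ and $\varphi=0$ on $\sigma(H_N)$. Then $\|\varphi(H^{[m]})\|\to0$, and so $J\cap\sigma(H^{[m]})=\emptyset$ for large $m$.
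\end{proof}

\begin{remark}\label{r5.5}
The size $m$ in Theorem \ref{t5.3} depends on $J$, and our method gives no information on whether it can be kept fixed. The trace enters only in Theorem \ref{t2.3}. Hence finite torsion is also sufficient in the class of all bounded operator-valued potentials, but we do not know whether it is necessary there.
\end{remark}

\appendix
\section{Double Commutation for Operator-Valued Potentials}\label{sA}

The insertion of an eigenvalue by double commutation is classical (see \cite{De78}, \cite{GT96}). We need an operator-valued version with a bound that is uniform in the energy.

\begin{theorem}\label{tA.1}
Assume Hypothesis \ref{h2.1} with $\|V\|_\infty\leq K$, $K>0$, and let $\lambda\in[0,\infty)\cap\rho(H)$. Then there is a self-adjoint $\cA$-valued potential $\wti V$ such that $\wti V-V$ is norm continuous, $\big\|\wti V\big\|_\infty\leq CK$, and $\sigma\big(\wti H\big)=\sigma(H)\cup\{\lambda\}$.
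\end{theorem}
\begin{proof}
For $\eta\in C_0^\infty((-\infty,0))$ put $\psi(x)v=((H-\lambda)^{-1}\eta v)(x)$, $x\geq0$, $v\in\cH$. Continue $\psi$ to $\bbR$ as an $\cA$-valued solution of $-\psi''+V\psi=\lambda\psi$. One can choose $\eta$ so that $\psi\neq0$. Otherwise $L^2((-\infty,0);\cH)$ would reduce $H$, although multiplication by $\chi_{(-\infty,0)}$ does not preserve its domain. Since $\psi v\in H^2((0,\infty);\cH)$, the constant $\psi^*\psi'-\psi'^*\psi$ is zero. Set
\begin{equation*}
Q(x)=I+\int_x^\infty dx'\,\psi^*\psi,\quad\phi=\psi Q^{-1},\quad Z=\psi Q^{-1}\psi^*,\quad\wti V=V+2Z'.
\end{equation*}

To bound $\wti V$, let $f=\psi v$, $\kappa=(\lambda+2K)^{1/2}$, and $N=\|f'\|^2+\kappa^2\|f\|^2$. Then $|N'|\leq(3K/\kappa)N$. Together with an integration by parts, this gives
\begin{equation*}
\frac\kappa{3K}N(x)\leq\int_x^\infty dx'\,N\leq2\kappa^2\int_x^\infty dx'\,\|f\|^2+\frac{N(x)}{2\kappa}.
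\end{equation*}
As $1/(2\kappa)\leq\kappa/(4K)$, it follows that $\psi'^*\psi'+\kappa^2\psi^*\psi\leq24K\kappa Q$. Hence $Z'=\psi'Q^{-1}\psi^*+\psi Q^{-1}\psi'^*+Z^2$ has norm at most $48K+(24K/\kappa)^2\leq CK$.

Differentiation shows $-\phi''+\wti V\phi=\lambda\phi$ and $\phi^*\phi=(Q^{-1})'$. So all functions $\phi v$ are square integrable, and $\lambda$ is an eigenvalue of $\wti H$. For compactly supported $f\in H^2(\bbR;\cH)$, put $F(x)=\int_x^\infty dx'\,\psi^*f$ and $\mathcal Uf=f-\phi F$. Using $\int_x^\infty dx'\,\psi^*(H-\lambda)f=\psi^*f'-\psi'^*f$, one verifies
\begin{equation}\label{A.1}
\wti H\mathcal Uf=\mathcal UHf,\qquad\|(\mathcal Uf)(x)\|^2=\|f(x)\|^2+\big(F,Q^{-1}F\big)'(x).
\end{equation}
Let $P$ be the strong limit of $Q(x)^{-1}$ as $x\downarrow-\infty$. Then $P^{1/2}Q(x)P^{1/2}\leq I$ for all $x$, so $\psi P^{1/2}v\in L^2(\bbR;\cH)$. Since $\lambda\in\rho(H)$, this forces $\psi P^{1/2}=0$. The boundary term in the integral of the second identity in \eqref{A.1} therefore vanishes, and $\mathcal U$ extends to an isometry. Its range reduces $\wti H$ to an operator unitarily equivalent to $H$.

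Finally, let $g$ be orthogonal to this range. Then $g=\psi h$, where $h(x)=\int_{-\infty}^xdx'\,\phi^*g$. This implies $(Qh)'=0$, so $g=\phi v$ for some $v\in\cH$. Thus $\wti H=\lambda$ on the orthogonal complement of the range.
\end{proof}

\end{document}
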